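\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cT}{\mathcal{T}}
\DeclareMathOperator{\win}{win}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\title{Universal cycles for subspaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A universal cycle for the $k$-dimensional subspaces of $\F_q^n$ is a cyclic sequence of vectors in which each such subspace is spanned exactly once by $k$ consecutive terms. Chung, Diaconis and Graham raised the question of their existence in 1992. We give a probabilistic proof that they exist whenever $q^{n-k}\ge k^C$, where $C$ is an absolute constant. Thus for each $k$ at most finitely many pairs $(q,n)$ with $n>k$ are exceptions, and for each $q$ and $n$ at most $O(\log n)$ values of $k$ are.
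\end{abstract}

\section{Introduction}

Fix a prime power $q$ and integers $1\le k<n$. A \emph{window} of a sequence of vectors in $\F_q^n$ is the span of $k$ consecutive terms. A cyclic sequence is a \emph{universal cycle} for the $k$-dimensional subspaces if its windows are exactly these subspaces, each occurring once. Its length is then the Gaussian binomial coefficient. We study when such a sequence exists.

Chung, Diaconis and Graham \cite{CDG} introduced universal cycles as a generalization of de Bruijn sequences. They conjectured that the $k$-subsets of an $n$-set have a universal cycle whenever $k$ divides $\binom{n-1}{k-1}$ and $n$ is large in terms of $k$. Glock, Joos, K\"uhn and Osthus \cite{GJKO} proved this using the existence of hypergraph designs. The divisibility condition arises because each appearance of an element puts it into exactly $k$ of the subsets.

The corresponding question for subspaces is among the further problems proposed in \cite{CDG}. The counting argument above has no direct analogue here, as a vector can lie in a window without being one of the $k$ terms that span it. The case $k=1$ is trivial, and for $k=n-1$ one can take successive powers of a primitive element of $\F_{q^n}$. Jackson, Buhler and Mayer \cite{JBM} settled the case $k=2$ by a recursive construction. Algebraic constructions for $k=2$, with some examples for $k=3$, appear in \cite{CKH}. We know of no earlier result that applies to general $k$.

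Our main theorem gives the subspace analogue of the theorem of \cite{GJKO}. It needs no divisibility condition, and it allows $k$ to be nearly as large as $n$.

\begin{theorem}\label{main}
There is an absolute constant $C$ such that, for every prime power $q$ and all integers $2\le k<n$ with
\[ q^{n-k}\ge k^C, \]
there is a universal cycle for the $k$-dimensional subspaces of $\F_q^n$.
\end{theorem}

In particular the conclusion holds over every finite field when $k\le n-C\log_2 n$, and for every $n>k$ when $q\ge k^C$. We do not settle the range $q^{n-k}<k^C$.

The construction starts from the idea with which Bohman and Newman \cite{BN} found simplicial complexes of nearly maximum diameter. They grow a corridor at random, one vertex at a time and without repeating a face of codimension one. Dynamic concentration then shows that it uses up almost all such faces. The variables they track change only when the end of the corridor is nearby, and they deal with this by waiting until the corridor has forgotten its position. We run such a process on subspaces. We also show that a corridor forgets its position even when it is confined to a sparse random family. This lets us restart it periodically from a stationary position, which removes the restriction to bounded $k$.

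To cover the last few subspaces we use the absorption method of R\"odl, Ruci\'nski and Szemer\'edi \cite{RRS}. Organizing absorbers by a fixed template is due to Montgomery \cite{Mont}, and routing networks have been used in related ways, for example in \cite{MP}. Random walks on ordered tuples are also a tool in \cite{GJKO,JK} and in the exact solution of the diameter problem \cite{GPRS}.

Section 2 describes the process. Section 3 deduces Theorem~\ref{main} from three lemmas and proves the first of them. The other two are proved in Sections 4 and 5, and Section 6 discusses what remains open.

\section{A randomized corridor construction process}

Let $V=\F_q^n$, let $\cG$ be the set of its $k$-dimensional subspaces (\emph{$k$-spaces}), and put $N=|\cG|$. A \emph{ridge} is a subspace of dimension $k-1$. Each ridge lies in
\[ D=\frac{q^{n-k+1}-1}{q-1}\ \ge\ Q:=q^{n-k} \]
of the $k$-spaces. For $\cF\subseteq\cG$, let $d_\cF(H)$ be the number of members containing the ridge $H$, and let $\Delta(\cF)=\max_H d_\cF(H)$. By double counting, the average of $d_\cF(H)$ is $D|\cF|/N$.

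Set $\lambda=\lceil nk\log_2 q\rceil$. There are at most $2^\lambda$ ordered $k$-tuples of vectors, and $k^2\le\lambda$. Since $q\le Q$, we also have $\log_2Q\le\lambda\le k^3\log_2Q$. If $Q\ge k^C$ and $C$ is large, then $k^3$ and $\log_2 Q$ are both at most $Q^{1/100}$. So we may assume throughout that $\lambda$ exceeds any required absolute constant and that
\[ N\ge D\ge Q\ge\lambda^{50}. \]
We fix the parameters
\[ \rho=\lambda^{-5},\qquad M=16\lambda^2,\qquad \ell=\lambda^{10},\qquad s=\left\lceil \frac{3MN}{4\ell}\right\rceil . \]

A \emph{corridor} is a finite sequence $\Gamma$ of at least $k$ vectors whose windows are distinct $k$-spaces. We write $\win(\Gamma)$ for the set of its windows. A \emph{state} is a linearly independent ordered $(k-1)$-tuple, and $\Omega$ is the set of states. For a state $x$ we abbreviate $d_\cF(\langle x\rangle)$ to $d_\cF(x)$. The first and last $k-1$ terms of a corridor are its \emph{initial} and \emph{terminal} states. When one corridor ends in the state in which another begins, we can join them by overlapping that state. This creates no further windows.

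Suppose that $d_\cF(H)>0$ for every $H$. The \emph{forward walk} in $\cF$ extends a sequence with terminal state $x$ as follows. It chooses a uniformly random $W\in\cF$ containing $\langle x\rangle$ and appends a uniformly random vector of $W\setminus\langle x\rangle$. The \emph{backward walk} prepends vectors by the same rule. Both are Markov chains on $\Omega$.

\begin{lemma}\label{stationary}
The distribution $\pi_\cF(x)=d_\cF(x)N/(|\Omega|D|\cF|)$ is stationary for the forward walk, and the backward walk is its time reversal. In the stationary walk each window is uniformly distributed on $\cF$.
\end{lemma}

\begin{proof}
Form a digraph on $\Omega$ with an arc from $(v_1,\dots,v_{k-1})$ to $(v_2,\dots,v_k)$ for each ordered basis $(v_1,\dots,v_k)$ of a member of $\cF$. Put $\nu=q^k-q^{k-1}$. The in-degree and out-degree of $x$ both equal $\nu d_\cF(x)$, and the forward walk is the simple random walk on this digraph. Hence the distribution proportional to the degrees is stationary, the reversed chain follows a uniform incoming arc, and each stationary step uses a uniform arc. Finally, all $k$-spaces have the same number of ordered bases.
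\end{proof}

Our process starts with a family $\cF_0$ of available $k$-spaces. In round $i$ it runs the stationary walk in $\cF_i$ for $\ell$ steps, conditioned on the $\ell$ windows being distinct. It records the resulting corridor and deletes its windows to obtain $\cF_{i+1}$.

The intuition is that $\cF_i$ should look like a random subfamily of density $p_i=|\cF_i|/N$, so that every ridge has degree about $p_iD$. As long as this is much larger than $\ell^2$, the conditioning has little effect. Lemma~\ref{stationary} then says that all available $k$-spaces are deleted with nearly the same probability, however the degrees fluctuate. Thus errors in the degrees barely feed back into the process.

We use Freedman's inequality \cite{Freedman} in the following form. Suppose that a martingale starts at $0$, has increments at most $b$ in absolute value, and has conditional variances that always sum to at most $v$. Then it reaches $t>0$ with probability at most
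\begin{equation}\label{freedman}
\exp\left(-\frac{t^2}{2v+2bt/3}\right).
\end{equation}
Consequently, if $X_1,X_2,\ldots\in[0,b]$ is an adapted sequence whose conditional expectations always sum to at most $\mu$, then
\begin{equation}\label{chernoff}
\Pr\Big(\sum_i X_i\ge2\mu\Big)\le e^{-\mu/(3b)}.
\end{equation}
We say that an event is \emph{negligible} if its probability is at most $e^{-\lambda^2}$. A union of $2^{O(\lambda)}$ negligible events has probability less than $1/100$.

\section{Proof of Theorem \ref{main}}

The corridors from the process must eventually be joined, and for this their ends must not accumulate anywhere. A \emph{test family} is a set $\cT$ of at most $2^{\lambda+1}$ functions $f:\Omega\to[0,M]$, each with average at most $2MD/N$. A list of states is \emph{$c$-light} for $\cT$ if the sum of each $f\in\cT$ over the list is at most $cMD/\ell$. The outcome of the process is our key lemma.

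\begin{lemma}\label{cover}
Let $\cT$ be a test family, and let $\cF\subseteq\cG$ satisfy $d_\cF(H)\ge0.9D$ for every ridge $H$. Then $\cF$ can be partitioned into the window sets of $T$ corridors, where $N/\ell\le T\le 3N/\ell-1$, so that the list of initial states and the list of terminal states are both $32$-light for $\cT$.
\end{lemma}

For the next two lemmas, let $R$ be a random family that contains each $k$-space independently with probability $\rho$.

\begin{lemma}\label{connect}
With probability at least $2/3$ there is a test family $\cT$ with the following property. Let $x_1,\dots,x_t$ and $y_1,\dots,y_t$ be $33$-light lists of states, and let $j_1,\dots,j_t$ be integers in $[M/4,M]$. Then there are corridors from $x_i$ to $y_i$ with exactly $j_i$ windows, for $1\le i\le t$, whose window sets are disjoint subsets of $R$.
\end{lemma}

\begin{lemma}\label{absorb}
With probability at least $2/3$ there are a corridor $\Gamma$ and a set $Z\subseteq\cG\setminus\win(\Gamma)$ such that:
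\begin{enumerate}
\item[(a)] $R\subseteq\win(\Gamma)$, $|Z|=s$ and $\Delta(\win(\Gamma)\cup Z)\le D/10$;
\item[(b)] for every $R'\subseteq R$ of size $s$ there is a corridor $\Gamma'$ with the same initial and terminal states as $\Gamma$ and with $\win(\Gamma')=(\win(\Gamma)\setminus R')\cup Z$.
\end{enumerate}
\end{lemma}

These three statements combine as follows.

\begin{proof}[Proof of Theorem \ref{main}]
Fix $R$ satisfying the conclusions of both Lemma~\ref{connect} and Lemma~\ref{absorb}, and take the corresponding $\cT$, $\Gamma$ and $Z$. Apply Lemma~\ref{cover} to $\cF=\cG\setminus(\win(\Gamma)\cup Z)$. Together with $\Gamma$ we obtain $t$ corridors, where $N/\ell\le t\le3N/\ell$. Their initial states and their terminal states form $33$-light lists, since $\Gamma$ adds at most $M\le MD/\ell$ to each sum.

We have $tM/4\le s\le tM$, so we can write $s=j_1+\dots+j_t$ with integers $j_i\in[M/4,M]$. Arrange the $t$ corridors cyclically. By Lemma~\ref{connect} we can join the $i$th to the next by a corridor with $j_i$ windows, using altogether a set $R'\subseteq R$ of size $s$. In the resulting cyclic sequence the members of $R'$ occur twice, those of $Z$ do not occur, and every other $k$-space occurs once. Replacing $\Gamma$ by the corridor $\Gamma'$ of Lemma~\ref{absorb}(b) gives a universal cycle.
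\end{proof}

\subsection{Proof of Lemma \ref{cover}}

Run the process from $\cF_0=\cF$ for as long as $p_i\ge2/\ell$. Each round deletes exactly $\ell$ members, so the sequence $p_i$ is deterministic. Since $N\ge\ell^2$, the final density lies in $[1/\ell,2/\ell)$ and there are at most $N/\ell-1$ rounds. At the end we make each remaining $k$-space into a corridor with one window, by giving it an independent uniformly random ordered basis. The total number of corridors is then in the required range.

For each ridge $H$ let $Y_H(i)=d_{\cF_i}(H)/p_i$. We abort the process, and freeze all variables, at the first time that
\begin{equation}\label{good}
D/2\le Y_H(i)\le2D\qquad\text{for all }H
\end{equation}
fails. As $p_0\ge0.9$, we have $0.9D\le Y_H(0)\le1.12D$.

Consider a round before which \eqref{good} holds, and put $\theta=\ell^3/D$. Every ridge has degree at least $D/\ell$ in $\cF_i$. In the unconditioned stationary walk, suppose we are told that the $j$th window is a given $W\in\cF_i$. We can generate the other windows one at a time, forwards and backwards from the $j$th. Each is uniform among at least $D/\ell$ possibilities, so some window repeats with probability at most $\binom{\ell}{2}\ell/D\le\theta$. The same bound therefore holds with no information about the $j$th window. Summing over $j$ and using Lemma~\ref{stationary}, we find that in the actual process
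\begin{equation}\label{kill}
\Pr(W\text{ is deleted in round }i\mid\text{past})=(1\pm2\theta)\frac{\ell}{|\cF_i|}.
\end{equation}

Because $p_{i+1}=p_i(1-\ell/|\cF_i|)$, it follows that
\[ \E[Y_H(i+1)\mid\text{past}]=Y_H(i)\left(1\pm\frac{2\theta\ell}{|\cF_{i+1}|}\right)=Y_H(i)\pm\frac{4\ell^5}{N}. \]
The total drift over all rounds is thus at most $4\ell^4\le D/100$.

Let $X\in[0,\ell]$ count the $k$-spaces containing $H$ that are deleted in this round. By \eqref{good} and \eqref{kill}, its conditional mean is at most $4\ell D/N$. The martingale part of the change in $Y_H$ is $-(X-\E[X\mid\text{past}])/p_{i+1}$. This has absolute value at most $\ell^2$ and conditional variance at most $\ell^3\cdot4\ell D/N$. The variances sum to at most $4\ell^3D$. By \eqref{freedman}, the martingale part ever reaches $D/4$ in absolute value with probability at most $2\exp(-D/(140\ell^3))$, which is negligible. Outside these events every $Y_H$ stays in $[0.64D,1.38D]$, and the process does not abort.

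It remains to check lightness. We treat initial states; the same argument applies to terminal states. Fix $f\in\cT$. While \eqref{good} holds we have $\pi_{\cF_i}(x)\le2/|\Omega|$, and conditioning on distinct windows at most doubles a probability. So each round contributes conditional expectation at most $8MD/N$ to the sum of $f$, and all rounds together contribute at most $8MD/\ell$.

Next, if $W\supseteq\langle x\rangle$, a random ordered basis of $W$ begins with $x$ with probability $N/(D|\Omega|)$. Indeed, this probability does not depend on the pair $(W,x)$, and its sum over all $D|\Omega|$ pairs is $N$. By \eqref{good} the final family has maximum degree at most $4D/\ell$. So the corridors with one window contribute expectation at most
\[ \sum_{x\in\Omega}\frac{4D}{\ell}\cdot\frac{N}{D|\Omega|}\,f(x)\le\frac{8MD}{\ell}. \]
By \eqref{chernoff} with $\mu=16MD/\ell$ and $b=M$, the event that the whole sum exceeds $32MD/\ell$ is negligible. A union bound over $\cT$ and the ridges completes the proof. \qed

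\section{Joining corridors in a sparse family}

We begin with a selection lemma that is used here and in Section 5.

\begin{lemma}\label{select}
Let $u\ge\lambda^6$, and let $U_0\subseteq\cG$ have $\Delta(U_0)\le u/2$. Consider finitely many random experiments, each producing a list of at most $\lambda^3$ subspaces. Suppose that:
\begin{enumerate}
\item[(i)] for each experiment and each $U\subseteq\cG$ with $\Delta(U)\le u$, the list consists of distinct $k$-spaces outside $U$ with probability at least $1/2$;
\item[(ii)] for each ridge $H$, the expected number of listed $k$-spaces containing $H$, summed over the experiments, is at most $u/8$.
\end{enumerate}
Then one can choose an outcome of each experiment so that all the listed subspaces are distinct $k$-spaces outside $U_0$, and together with $U_0$ they form a family of maximum degree at most $u$.
\end{lemma}

\begin{proof}
Perform the experiments in turn. Let $U$ consist of $U_0$ and all earlier lists. Abort if $\Delta(U)>u$, and otherwise condition the next experiment on the event in (i). Conditioning at most doubles expectations. For each $H$, the numbers of added $k$-spaces containing $H$ therefore have conditional expectations summing to at most $u/4$. By \eqref{chernoff}, the event that they sum to $u/2$ or more is negligible. With positive probability this happens for no $H$.
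\end{proof}

The next lemma says that the walk in $R$ forgets its starting point. Its proof uses the matrix Hoeffding inequality \cite[Theorem 1.3]{Tropp}, applied to both ends of the spectrum. If $X_i$ are independent symmetric $d\times d$ matrices with mean zero, and $X_i^2\preceq K_i^2$ for fixed symmetric matrices $K_i$, then
\begin{equation}\label{tropp}
\Pr\Big(\Big\|\sum_i X_i\Big\|\ge t\Big)\le2d\exp\Big(-\frac{t^2}{8\|\sum_i K_i^2\|}\Big),
\end{equation}
where $\|\cdot\|$ is the operator norm.

\begin{lemma}\label{mixing}
Put $\varepsilon=1/\lambda$. With probability at least $2/3$, we have $d_R(H)=(1\pm\varepsilon)\rho D$ for every ridge $H$, and the transition matrix $P$ of the forward walk in $R$ satisfies
\[ \tfrac23\pi_R(y)\le P^j(x,y)\le\tfrac43\pi_R(y)\qquad\text{for all }x,y\in\Omega\text{ and }j\ge\lambda^2. \]
\end{lemma}

\begin{proof}
By Hoeffding's inequality, each degree condition fails with negligible probability. Let $A_\cF$ be the adjacency matrix of the digraph in the proof of Lemma~\ref{stationary}. We first show that, outside at most $2^\lambda$ negligible events,
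\begin{equation}\label{norm}
\|A_R-\rho A_\cG\|\le\varepsilon\rho\nu D.
\end{equation}

Every arc goes from $(v,c)$ to $(c,v')$ for some independent $(k-2)$-tuple $c$. After permuting rows and columns, $A_R-\rho A_\cG$ is therefore block diagonal with one block for each $c$. The rows and columns of this block are indexed by the vectors outside $\langle c\rangle$, and the block equals
\[ \sum_{W\in\cG,\ W\supseteq\langle c\rangle}(\mathbf 1_{W\in R}-\rho)K_W . \]
Here $K_W(v,v')$ is $1$ if $\langle v,c,v'\rangle=W$, and is $0$ otherwise. The matrix $K_W$ is symmetric, and its nonzero rows, those with $v\in W$, have sum $\nu$. Each $v$ lies in $D$ of the spaces $W$. So $\sum_WK_W^2$ is symmetric and nonnegative with row sums $\nu^2D$, and its norm is $\nu^2D$. By \eqref{tropp}, the block has norm greater than $\varepsilon\rho\nu D$ with probability at most $2q^n\exp(-\varepsilon^2\rho^2D/8)$, which is negligible. This proves the claim.

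Now assume \eqref{norm} and the degree conditions. The matrix $P_0=A_\cG/(\nu D)$ is doubly stochastic. We obtain $P$ from $A_R/(\rho\nu D)$ by multiplying its rows by factors $1\pm2\varepsilon$. Hence $\|P-P_0\|\le4\varepsilon$.

Let $J$ be the matrix with all entries $1/|\Omega|$. A walk of $k-1$ steps is determined by its two end states, and $\nu D=q^n-q^{k-1}$. Consequently $P_0^{k-1}\le\kappa J$ entrywise, where
\[ \kappa=\big(q^n/(\nu D)\big)^{k-1}\le1+k/Q. \]
The nonnegative matrix $\kappa J-P_0^{k-1}$ has all row and column sums equal to $\kappa-1$, so its norm is at most $\kappa-1$. Since $k\le\sqrt\lambda$, we conclude that
\[ \|P^{k-1}-J\|\le(1+4\varepsilon)^{k-1}-1+2k/Q\le1/2. \]

A row vector with sum zero is annihilated by $J$, and it keeps sum zero under $P$. Multiplication by $P^{k-1}$ therefore at least halves its Euclidean norm. After $2\lambda(k-1)\le\lambda^2$ steps, the vector $P^j(x,\cdot)-\pi_R$ has Euclidean norm at most $2^{1-2\lambda}$, and so has $1$-norm at most $2^{1-3\lambda/2}$. Further steps cannot increase the $1$-norm. The degree conditions give $\pi_R(y)\ge1/(2|\Omega|)\ge2^{-\lambda-1}$, and the lemma follows.
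\end{proof}

\begin{proof}[Proof of Lemma \ref{connect}]
Fix $R$ as in Lemma~\ref{mixing}. Let $f_H(x)$ be the expected number of windows containing $H$ in the first $M$ steps of the forward walk in $R$ from $x$. Define $f_H^*$ in the same way for the backward walk. By Lemma~\ref{stationary}, both have mean $Md_R(H)/|R|$ under $\pi_R$. Their uniform averages are therefore at most
\[ \Big(\frac{1+\varepsilon}{1-\varepsilon}\Big)^2\frac{MD}{N}\le\frac{2MD}{N}. \]
So these functions form a test family $\cT$.

The $i$th experiment is the forward walk of $j=j_i$ steps from $x=x_i$, conditioned to end at $y=y_i$. Its list consists of its $j$ windows. Suppose we erase $\lambda^2$ consecutive steps. What remains is a walk $\alpha$ from $x$ to some state $z$ and a walk $\beta$ from some state $z'$ to $y$. Write $\Pr_{\to}(\alpha)$ for the probability of $\alpha$ under the forward walk from $x$, and $\Pr_{\leftarrow}(\beta)$ for that of $\beta$ under the backward walk from $y$. By Lemmas~\ref{stationary} and~\ref{mixing}, the pair $(\alpha,\beta)$ has probability\begin{equation}\label{bridge}
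\Pr\nolimits_{\to}(\alpha)\,\Pr\nolimits_{\leftarrow}(\beta)\,\frac{P^{\lambda^2}(z,z')/\pi_R(z')}{P^j(x,y)/\pi_R(y)}\ \le\ 2\Pr\nolimits_{\to}(\alpha)\,\Pr\nolimits_{\leftarrow}(\beta).
\end{equation}
As $j\ge4\lambda^2$, the erased steps can be chosen to avoid any two given steps.

We apply Lemma~\ref{select} with $U_0=\emptyset$ and $u=\rho D/(16M)$. In an unconditioned walk in $R$, each new window is uniform among at least $\rho D/2$ members containing the current ridge. If $\Delta(U)\le u$, then \eqref{bridge} shows that a given window lies in $U$ with probability at most $4u/(\rho D)=1/(4M)$. It also shows that two given windows coincide with probability at most $4/(\rho D)$. The experiment thus fails with probability at most $1/4+2M^2/(\rho D)\le1/2$, which is (i).

Again by \eqref{bridge}, the expected number of its windows containing $H$ is at most $2f_H(x_i)+2f_H^*(y_i)$. Lightness bounds the sum over $i$ by $132MD/\ell$. This is at most $u/8$, because $\ell=\lambda^{10}$ while $M^2/\rho=256\lambda^9$. So (ii) holds, and Lemma~\ref{select} gives the corridors.
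\end{proof}

\section{The absorbing corridor}

Everything in this section rests on one observation. Suppose that $v,v'$ are consecutive terms of a sequence and we replace $v'$ by $v'+v$. Each window that contains both terms keeps its span. So the only window that can change is the one beginning at $v'$. Symmetrically, adding a term to its predecessor can change only the window ending at that predecessor. We call either operation a \emph{flip}.

We use flips to build a \emph{gadget}, a sequence that can trade one prescribed $k$-space for either of two others. Its input consists of five linearly independent ordered $k$-tuples $a,c^1,c^2,e,e'$, called its \emph{ports}. It also uses \emph{fresh} vectors, which are independent and uniform in $V$.

Take two strings $w^1,w^2$, each of $2k$ fresh vectors, and form the following strings of length $4k$:
\[ z^1=(a_1,\dots,a_k,\,w^1,\,c^1),\qquad z^2=(a_k,\dots,a_1,\,w^2,\,c^2). \]
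For $r\in\{1,2\}$ put $E^r_j=\langle z^r_j,\dots,z^r_{j+k-1}\rangle$. Then $E_1^r=\langle a\rangle$ and $E^r_{3k+1}=\langle c^r\rangle$. For $1\le j\le3k$ define the \emph{block}
\[ B^r_j=(z^r_{j+k}-z^r_j,\ z^r_j,\ \dots,\ z^r_{j+k-1}). \]
Its two windows are $\langle z^r_j,\dots,z^r_{j+k-2},z^r_{j+k}\rangle$ and $E^r_j$. Adding its first term to its second is a flip that turns $E^r_j$ into $E^r_{j+1}$.

We merge $B^1_1$ with the reverse of $B^2_1$ to form the single block
\[ (z^1_{k+1}-a_1,\ a_1,\dots,a_k,\ z^2_{k+1}-a_k), \]
in which a flip can turn $\langle a\rangle$ into either $E^1_2$ or $E^2_2$. The gadget consists of $e$, then the $6k-1$ blocks in a fixed order, then $e'$. Between any two neighbouring parts we insert a \emph{buffer} of $2k$ fresh vectors. The gadget has length $18k^2+7k$. Its windows other than $\langle e\rangle$, $\langle a\rangle$ and $\langle e'\rangle$ are called \emph{new}, and there are at most $L:=25k^2$ of them.

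No window meets two blocks, so flips in different blocks do not interfere. Fix $r$ and make the flips $E_j^r\to E_{j+1}^r$ for all $1\le j\le3k$. The multiset of windows then loses $\langle a\rangle$, gains $\langle c^r\rangle$, and is otherwise unchanged. The tuples $e$ and $e'$ are not altered.

\begin{lemma}\label{gadget}
Each new window depends on at most one port. For any choice of ports and any $U\subseteq\cG$ with $\Delta(U)\le D/(8L)$, the new windows are distinct $k$-spaces outside $U$ with probability at least $1/2$.
\end{lemma}

\begin{proof}
Call the fresh vectors and the entries of the ports \emph{variables}. Take at most $k+1$ variables that involve at most one port. Revealing the fresh ones last shows that they are linearly dependent with probability at most $\sum_{i\le k}q^{i-n}\le2/Q$.

A new window inside a block is spanned by $k$ variables of some $z^r$, at least one of them fresh. If it involves $a$, its fresh variables come from the first half of $w^r$. If it involves $c^r$, they come from the second half. It cannot involve both.

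Any other new window is spanned by some buffer variables together with at most $k-1$ terms at one end of a block, of $e$, or of $e'$. Its $k$ terms are formally independent linear combinations of at most $k+1$ variables, and these involve at most one port.

This proves the first assertion. It also shows that each new window has dimension $k$ with probability at least $1-2/Q$. Moreover, each new window is spanned by one fresh variable and $k-1$ vectors that do not depend on that variable. Conditioning on those vectors, we see that it belongs to $U$ with probability at most $\Delta(U)/D\le1/(8L)$.

Now take two new windows. If one has a spanning fresh variable on which the other does not depend, they coincide with probability at most $q^k/q^n=1/Q$. This applies whenever either of them meets a buffer, since they then contain different sets of buffer variables. It also applies when both lie inside blocks and have different sets of fresh variables.

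In the remaining case they are spanned by different $k$-sets of variables of the same $z^r$, with the same fresh variables. Together they then involve at most one port. The $k$ variables of the first and one further variable of the second are independent with probability at least $1-2/Q$, and in that event the windows differ.

The total failure probability is at most $2L/Q+1/8+L^2/Q<1/2$.
\end{proof}

We connect the gadgets according to the \emph{butterfly} of depth $h$. Its vertices are the pairs $(j,x)$ with $0\le j\le h$ and $0\le x<2^h$. For $j<h$, the first out-neighbour of $(j,x)$ is $(j+1,x)$. The second is $(j+1,x')$, where $x'$ is $x$ with the bit of value $2^j$ changed. We need a classical routing property (see \cite{Leighton}), and we include its short proof.

\begin{lemma}\label{butterfly}
If $0\le x_0<\dots<x_{s-1}<2^h$, there are vertex-disjoint directed paths from $(0,x_i)$ to $(h,i)$ for $0\le i<s$.
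\end{lemma}

\begin{proof}
At level $j$, let the $i$th path take its lowest $j$ bits from $i$ and its other bits from $x_i$. If paths $i\ne i'$ met at level $j$, we would have $|i-i'|\ge2^j$ and $|x_i-x_{i'}|<2^j$. This is impossible, as $|x_i-x_{i'}|\ge|i-i'|$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{absorb}]
Put $\sigma=\lambda^{-3}$. Couple $R$ with a family $S\supseteq R$ that contains each $k$-space independently with probability $\sigma$. Independently, give each $k$-space $W$ a uniformly random ordered basis $\beta_W$.

Attach each new window of the gadget to one of the five port roles, so that it depends on no other port. For a ridge $H$ and an independent $k$-tuple $\beta$, define
\[ g_H(\beta)=\sum_{E\text{ new}}\Pr\big(E\text{ is a $k$-space containing $H$, when its port equals }\beta\big). \]
Then $0\le g_H\le L$. If $\beta$ is a uniformly random independent $k$-tuple, the distribution of each $E$ is invariant under $\mathrm{GL}(V)$. So $g_H$ has average at most $LD/N$. By Hoeffding's inequality and \eqref{chernoff}, with probability at least $2/3$ we have
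\begin{equation}\label{ports}
\frac{\rho N}{2}\le|R|\le2\rho N,\qquad |S|\ge\frac{\sigma N}{2},\qquad\Delta(S)\le2\sigma D,\qquad\sum_{W\in S}g_H(\beta_W)\le2\sigma LD\ \text{ for all }H.
\end{equation}
Fix such an outcome. In particular $|R|\ge s$.

Let $h\le\lambda$ be least with $2^h\ge|R|$. Label the vertices of the butterfly of depth $h$ by distinct members of $S$, with all of $R$ appearing at level $0$. Also choose further distinct members $J_0,\dots,J_{h2^h}$ of $S$. This is possible, since we need at most
\[ (2h+2)2^h\le8(\lambda+1)\rho N\le\sigma N/2 \]
members in all. Let $Z$ consist of the labels of $(h,0),\dots,(h,s-1)$.

Number the $h2^h$ vertices at levels less than $h$, starting from $1$. For the $i$th vertex take a gadget with the following ports:
\begin{itemize}
\item $a$ is the chosen basis of its label;
\item $c^1$ and $c^2$ are the chosen bases of the labels of its first and second out-neighbours;
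\item $e=\beta_{J_{i-1}}$ and $e'=\beta_{J_i}$.
\end{itemize}

Apply Lemma~\ref{select} to the lists of new windows of these gadgets, with $U_0=S$ and $u=D/(8L)$. Since $L\le25\lambda$, we have $\Delta(S)\le u/2$. Condition (i) is Lemma~\ref{gadget}. Each member of $S$ plays each of the five roles in at most one gadget. Hence the sum in (ii) is at most $2\sigma LD$ by \eqref{ports}, and this is at most $u/8$. We may therefore fix the fresh vectors so that all new windows are distinct $k$-spaces outside $S$, and so that together with $S$ they have maximum degree at most $u\le D/10$.

Concatenate the gadgets, overlapping consecutive ones in their common tuple $\beta_{J_i}$. The resulting sequence $\Gamma$ is a corridor. Its windows are the new windows, the spaces $J_i$, and the labels at levels less than $h$. Thus $Z$ is disjoint from $\win(\Gamma)$ and (a) holds.

Finally, let $R'\subseteq R$ have size $s$. Lemma~\ref{butterfly} gives vertex-disjoint paths from the vertices labelled by $R'$ to those labelled by $Z$. For each arc of these paths, use the gadget at its tail to trade the label of the tail for the label of the head. No gadget is used twice. The trades along each path telescope, so the multiset of windows loses exactly $R'$ and gains exactly $Z$. The first and last $k$ terms of $\Gamma$ are untouched, and this proves (b).
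\end{proof}

\section{Closing remarks}

We have made no attempt to optimize $C$. Once the terminal state is given, our walk has only $D$ choices for its next window, and the proof needs $D$ to be much larger than the number of steps over which the walk remembers its past. For this reason the argument leaves out subspaces of very small codimension over small fields. We know of no obstruction there, and it is natural to ask whether a universal cycle exists for every $q$ and all $1\le k<n$. It would also be interesting to have an explicit construction for general $k$.

Two features of subspaces drive the proof. The arcs representing any one subspace form a balanced digraph, which gives Lemma~\ref{stationary}, and a single window can be changed without disturbing the others. Both features are also present in the conjecture of Brockman, Kay and Snively \cite{BKS} on universal cycles for isomorphism classes of graphs. There the pair formed by the first and last vertices of a window belongs to no other window. Highly symmetric graphs have few distinct extensions, however, so they would need a separate argument, which we have not carried out.

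\end{document}
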